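# A short proof that the least weak simulation quasimetric exists

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lanotte, Merro and Tini base their analysis of gossip protocols on the existence of a least weak simulation quasimetric. We give a short proof of this theorem. The quasimetric is written as a supremum of differences $f(M)-f(N)$, so the triangle inequality and minimality hold by definition. The simulation property follows from two short inductions and one finite linear program. We also derive their message propagation laws and a corrected, sharper form of their non-expansiveness law.

## 1. Introduction

Lanotte, Merro and Tini [1] say that a network $N$ simulates $M$ *with tolerance $p$* if $\mathbf m(M,N)\le p$, where $\mathbf m$ is the least weak simulation quasimetric. All their laws rest on the theorem that $\mathbf m$ exists [1, Theorem 2.8].

**The known proof.** It has three stages.

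1. Couplings are glued to show that the Kantorovich lifting preserves the triangle inequality [1, Proposition A.1].
2. A transfer lemma shows that a simulation can answer weak transitions as well as single ones [1, Lemma A.2]. This is the bulk of the proof. Each induction step splits two derivations along a coupling, assembles a new coupling from four kinds of pieces, and checks its marginals and cost.
3. The distance is defined as an infimum over chains of networks and quasimetrics. Answers are passed along each chain, and one then passes to the infimum.

The same authors use the gluing and transfer arguments again for the symmetric version in [2]. I know of no simpler proof of the theorem in the literature.

**What is new.** The proof below has none of these stages. We take the functions that are Lipschitz for every simulation at once and let them define the distance. The key step, Lemma 1, is an inequality between numbers in which only one transition is answered. The proof composes no couplings and needs no limiting argument or fixed point theorem. Its only outside tool is duality for finite linear programs.

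The conclusion is also slightly stronger. The distance $\mathbf m$ is least among *all* functions satisfying the simulation condition, whether or not they satisfy the triangle inequality.

**Credit.** Describing behavioural distances by real-valued tests and linear programming duality is a well-established idea. Desharnais, Gupta, Jagadeesan and Panangaden [3] use it for the weak bisimulation metric. Deng, Du and Gebler [4] give a logic for strong metrics. They remark that it should extend to weak metrics on finite-state systems, because weak derivatives are finitely generated. Lemma 2 is an easy form of that finite generation. Lemma 3 is a form of Kantorovich duality for convex sets, versions of which appear in [5, 6, 7]. We prove both lemmas in full.

## 2. Definitions and statement

Let $S$ be the set of well-formed networks of [1]. A transition $M\xrightarrow{\alpha}\Delta$ leads to a probability distribution on $S$. All distributions have finite support. The label $\alpha$ is either the silent action $\tau$ or a visible action, written $a$. We write $\delta_x$ for a point mass and $\Delta\cdot f=\sum_x\Delta(x)f(x)$.

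Call a network *dead* if it contains the stuck network $\bot$, and *live* otherwise. The theorem needs only three facts about the calculus.

* **(F1)** Each network has finitely many transitions with any given label.
* **(F2)** There is a height $h:S\to\mathbb N$ such that $h(x)<h(M)$ whenever $M\xrightarrow{\tau}\Delta$ and $\Delta(x)>0$.
* **(F3)** Dead networks have no transitions. Every live network has a visible transition. The target of every transition is supported on live networks.

These can be read off the rules in [1, Table 2]. For (F1), a network has finitely many nodes, and guarded recursion gives each of them finitely many ways to take part.

For (F2), count the $\tau$-prefixes and broadcast prefixes that are not time-guarded. Unfolding a time-guarded recursion preserves this number. A silent transition consumes one such prefix and removes no time guard from a surviving prefix.

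For (F3), no rule creates $\bot$ or moves a network containing it. A live network has a reception $k?v$ for every name $k$ that is not one of its nodes.

**Weak transitions.** In a *step*, a distribution is split into finitely many weighted point masses, and each piece moves separately. Several pieces may sit at the same network, as in the proof of [1, Lemma A.2].

* In a *$\tau$-step*, each piece stays put or takes a $\tau$-transition.
* In an *$a$-step*, each piece takes an $a$-transition if it has one, and otherwise moves to $\bot$.

Let $W_\tau(N)$ be the set of distributions reachable from $\delta_N$ by finitely many $\tau$-steps. Let $W_a(N)$ be the set reachable by $\tau$-steps, then one $a$-step, then further $\tau$-steps. These sets are nonempty.

Finitely many derivations with the same label can be *mixed* with any probability weights: pad them with idle $\tau$-steps and run them side by side. In particular, $W_\alpha(N)$ is convex.

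The *$\alpha$-answers* of $N$ are the elements of $W_\alpha(N)$, except that $\delta_\bot$ is excluded when $\alpha$ is visible. In the notation of [1], they are exactly the distributions $\Theta+(1-|\Theta|)\delta_\bot$ with $N\overset{\hat\alpha}{\Longrightarrow}\Theta$. The exclusion reflects the requirement there that $\Theta$ have positive mass.

**Simulations.** For $d:S\times S\to[0,1]$, put
$$K(d)(\Delta,\Theta)=\min_\omega\ \omega\cdot d,$$
where $\omega$ ranges over *couplings*, that is, distributions on $S\times S$ with marginals $\Delta$ and $\Theta$.

Call $d$ a *simulation* if, whenever $d(M,N)<1$ and $M\xrightarrow{\alpha}\Delta$, some $\alpha$-answer $\Theta$ of $N$ satisfies
$$K(d)(\Delta,\Theta)\le d(M,N).$$
Call $d$ a *pseudoquasimetric* if it vanishes on the diagonal and satisfies the triangle inequality. A *weak simulation quasimetric* is a simulation that is also a pseudoquasimetric.

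A function $f:S\to\mathbb R$ is *$d$-Lipschitz* if $f(x)-f(y)\le d(x,y)$ for all $x,y$. A *test* is a function $f:S\to[0,1]$ with $f(\bot)=0$.

> **Theorem.** Let $\mathcal L$ be the set of tests that are $d$-Lipschitz for every simulation $d$. Then
> $$\mathbf m(M,N)=\sup_{f\in\mathcal L}\bigl(f(M)-f(N)\bigr)$$
> is a weak simulation quasimetric, and $\mathbf m\le d$ for every simulation $d$. In particular, $\mathbf m$ is the least weak simulation quasimetric.

## 3. The proof

Given a test $f$, define tests $f_\tau$ and then $f_a$ by recursion on height:
$$
\begin{aligned}
f_\tau(M)&=\max\Bigl(\{f(M)\}\cup\{\Delta\cdot f_\tau: M\xrightarrow{\tau}\Delta\}\Bigr),\\
f_a(M)&=\max\Bigl(\{0\}\cup\{\Delta\cdot f_a: M\xrightarrow{\tau}\Delta\}\cup\{\Delta\cdot f_\tau: M\xrightarrow{a}\Delta\}\Bigr).
\end{aligned}
$$
One can think of $f_\alpha(M)$ as the best mean of $f$ after a weak $\alpha$-transition.

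By these definitions, a $\tau$-step cannot increase the mean of $f_\alpha$. Likewise, the mean of $f_\tau$ after an $a$-step is at most the mean of $f_a$ before it. Hence
$$
\Theta\cdot f_\alpha\le f_\alpha(N)\ \text{ for }\Theta\in W_\tau(N),
\qquad
\Theta\cdot f_\tau\le f_a(N)\ \text{ for }\Theta\in W_a(N).
\tag{1}
$$

**Lemma 1.** *If $f\in\mathcal L$, then $f_\alpha\in\mathcal L$.*

*Proof.* Fix a simulation $d$. We prove $f_\alpha(M)\le f_\alpha(N)+d(M,N)$ for all $N$ by induction on $h(M)$, treating $\alpha=\tau$ before the visible labels. We may assume $d(M,N)<1$.

If the maximum defining $f_\alpha(M)$ is attained by its first term, the claim follows from $f(M)\le f(N)+d(M,N)$ and $f\le f_\tau$, or from $f_a\ge0$.

Otherwise $f_\alpha(M)=\Delta\cdot g$, where either $M\xrightarrow{\tau}\Delta$ and $g=f_\alpha$, or $\alpha$ is visible, $M\xrightarrow{\alpha}\Delta$ and $g=f_\tau$. In both cases we already know that $g(x)\le g(y)+d(x,y)$ for all $x$ in the support of $\Delta$ and all $y$.

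Let $\Theta$ be the answer of $N$ to this transition that $d$ provides. Averaging over an optimal coupling and using (1) gives
$$
f_\alpha(M)=\Delta\cdot g\le\Theta\cdot g+K(d)(\Delta,\Theta)\le f_\alpha(N)+d(M,N).\qquad\square
$$

**Lemma 2.** *There is a finite nonempty set $V_\alpha(N)\subseteq W_\alpha(N)$ such that $f_\alpha(N)\le\max_{\Phi\in V_\alpha(N)}\Phi\cdot f$ for every test $f$.*

*Proof.* Follow the recursion defining $f_\alpha(N)$. For its first term, include $\delta_N$ if $\alpha=\tau$, and any one element of $W_\alpha(N)$ otherwise. For each term $\Delta\cdot f_\beta$, include all sums $\sum_x\Delta(x)\Phi_x$ with $\Phi_x\in V_\beta(x)$.

These sums are finitely many by (F1), and they lie in $W_\alpha(N)$ by mixing. By induction, choosing each $\Phi_x$ to maximise $\Phi_x\cdot f$ gives a sum under which $f$ has mean at least $\Delta\cdot f_\beta$. $\square$

We use linear programming duality in its standard form [8, §7.4]. If $\min\{c\cdot z: Az=b,\ z\ge0\}$ is feasible and bounded, then it and $\max\{b\cdot y: A^{\mathsf T}y\le c\}$ are attained and are equal.

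**Lemma 3.** *Let $d$ be a pseudoquasimetric, $\Delta$ a distribution, and $V$ a finite nonempty set of distributions. There are a convex combination $\Theta$ of $V$ and a $d$-Lipschitz $f:S\to\mathbb R$ with*
$$K(d)(\Delta,\Theta)\le\Delta\cdot f-\max_{\Phi\in V}\Phi\cdot f.$$

*Proof.* Let $X$ be the support of $\Delta$, and $Y$ the union of the supports of the members of $V$. Minimise $\omega\cdot d$ over nonnegative $\omega\in\mathbb R^{X\times Y}$ and $\lambda\in\mathbb R^V$, subject to
$$
\sum_y\omega(x,y)=\Delta(x),\qquad
\sum_x\omega(x,y)=\sum_\Phi\lambda_\Phi\Phi(y),\qquad
\sum_\Phi\lambda_\Phi=1 .
$$
This program is feasible and bounded. Its value is $K(d)(\Delta,\Theta)$, where $\Theta=\sum_\Phi\lambda_\Phi\Phi$ at an optimum. By duality, the value equals $\Delta\cdot u-t$ for some $u\in\mathbb R^X$, $w\in\mathbb R^Y$ and $t\in\mathbb R$ with
$$u(x)-w(y)\le d(x,y)\quad(x\in X,\ y\in Y),\qquad \Phi\cdot w\le t\quad(\Phi\in V).$$

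Put $f(z)=\min_{y\in Y}\bigl(d(z,y)+w(y)\bigr)$. This function is $d$-Lipschitz by the triangle inequality. Also $f\ge u$ on $X$, and $f\le w$ on $Y$ because $d(y,y)=0$. Hence $\Delta\cdot u\le\Delta\cdot f$, and $\Phi\cdot f\le t$ for all $\Phi\in V$. $\square$

**Proof of the Theorem.** Since $0\in\mathcal L$, the formula for $\mathbf m$ shows that it is a $[0,1]$-valued pseudoquasimetric, that it lies below every simulation, and that $\mathbf m(\bot,x)=0$ for all $x$. It remains to show that $\mathbf m$ is a simulation.

Let $M\xrightarrow{\alpha}\Delta$ and $N\in S$. Apply Lemma 3 to $\mathbf m$, $\Delta$ and $V_\alpha(N)$. This gives $\Theta\in W_\alpha(N)$ and an $\mathbf m$-Lipschitz function $f$. Subtract a constant so that $f(\bot)=0$. Then
$$0=-\mathbf m(\bot,x)\le f(x)\le\mathbf m(x,\bot)\le1,$$
so $f$ is a test. As $\mathbf m$ lies below every simulation, $f\in\mathcal L$. Lemma 1 gives $f_\alpha\in\mathcal L$. Using $\Delta\cdot f\le\Delta\cdot f_\tau\le f_\alpha(M)$ and Lemma 2, we obtain
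$$
K(\mathbf m)(\Delta,\Theta)\ \le\ \Delta\cdot f-\max_{\Phi\in V_\alpha(N)}\Phi\cdot f\ \le\ f_\alpha(M)-f_\alpha(N)\ \le\ \mathbf m(M,N).
\tag{2}
$$

Finally, we check that $\Theta\ne\delta_\bot$ when $\mathbf m(M,N)<1$. By (F3), a live network has a visible transition that no dead network can answer. So every simulation equals $1$ on all (live, dead) pairs, and the indicator $\ell$ of the live networks belongs to $\mathcal L$. Since $\Delta$ is supported on live networks, $K(\mathbf m)(\Delta,\delta_\bot)=1$. Thus (2) excludes $\Theta=\delta_\bot$. $\blacksquare$

## 4. The laws used for gossip protocols

The proof of the theorem is complete. This section uses its stronger form of minimality to derive the propagation and composition laws of [1], in the syntax of that paper.

Note first that $\mathbf m(M,N)=0$ if $M$ is dead or if $M\equiv N$. Indeed, structurally congruent networks have the same transitions up to $\equiv$. So the function that is $0$ on all these pairs and $1$ elsewhere is a simulation.

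### 4.1 Message propagation

**Corollary 4.** *If $\Theta\in W_\tau(N)$, then $\mathbf m(M,N)\le\sum_y\Theta(y)\,\mathbf m(M,y)\le1-\Theta(M)$.*

*Proof.* The second inequality is clear. Call the sum $r$, and suppose $r<\mathbf m(M,N)$. Obtain $d$ from $\mathbf m$ by lowering the value at $(M,N)$ to $r$. Since $K(d)\le K(\mathbf m)$, the simulation condition still holds at all other pairs.

Given $M\xrightarrow{\alpha}\Delta$, use (2) to choose $\Theta_y\in W_\alpha(y)$ with $K(\mathbf m)(\Delta,\Theta_y)\le\mathbf m(M,y)$. Then $\Phi=\sum_y\Theta(y)\Theta_y$ lies in $W_\alpha(N)$. Averaging the couplings gives $K(\mathbf m)(\Delta,\Phi)\le r<1$, and in particular $\Phi\neq\delta_\bot$. So $d$ is a simulation, contradicting $\mathbf m\le d$. $\square$

This gives the two propagation theorems [1, Theorems 3.1 and 4.1]. In them, a network $G$ consists of senders $\tau.(!\langle v\rangle\oplus_{p_i}\mathsf{nil})$, listening forwarders, and a remainder. Every sender is adjacent to every forwarder. No sender has a neighbour outside $G$, or a neighbour in the remainder that can currently receive. Let $O$ be $G$ with all senders terminated and each forwarder in its state after receiving $v$ once.

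If $G$ is dead, so is $O$, and $\mathbf m(O,G)=0$. Otherwise, resolve all the senders' choices and then perform all the chosen broadcasts. These are all $\tau$-steps. Collision-free forwarders ignore every broadcast after the first, so we reach $O$ whenever at least one sender transmits. With collision-prone forwarders, we reach $O$ whenever exactly one transmits. Corollary 4 gives the two bounds of [1], respectively:
$$
\mathbf m(O,G)\le\prod_i(1-p_i),
\qquad
\mathbf m(O,G)\le1-\sum_ip_i\prod_{j\ne i}(1-p_j).
$$

### 4.2 Parallel composition

The non-expansiveness law [1, Theorem 2.15] states that
$$\mathbf m(M_1|M_2,\ N_1|N_2)\le\mathbf m(M_1,N_1)+\mathbf m(M_2,N_2).\tag{3}$$
It needs a hypothesis on the topology that is not stated there. To see this, take
$$M_1=N_1=k[\,!\langle v\rangle.\mathsf{nil}\,]^{\{n\}},\qquad M_2=n[\mathsf{nil}]^{\{k\}},\qquad N_2=\mathbf 0 .$$
Every transition of $M_2$ is a loop whose label is also that of a loop of $\mathbf 0$. So the right side of (3) is $0$. However, $M_1|M_2$ can broadcast silently and then take the time step $\sigma$, whereas $N_1|N_2$ has neither a $\tau$-transition nor a $\sigma$-transition. The test $\ell_\sigma\in\mathcal L$ shows that the left side is $1$.

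Call a pair $(M_1|M_2,\ N_1|N_2)$ *aligned* if:

* the components and both composites are well-formed;
* $M_i$ and $N_i$ have the same node names, for $i=1,2$;
* the two composites have the same links between their first and second components.

For well-formed networks this holds whenever $M_i$ and $N_i$ have the same nodes and neighbour sets, as in the case studies of [1]. Transitions preserve alignment. The product bound below is familiar from strong bisimulation metrics [9].

**Corollary 5.** *For aligned pairs,*
$$1-\mathbf m(M_1|M_2,\ N_1|N_2)\ \ge\ \bigl(1-\mathbf m(M_1,N_1)\bigr)\bigl(1-\mathbf m(M_2,N_2)\bigr).$$
*In particular, (3) holds for them.*

*Proof.* On aligned pairs let $1-d$ be the product on the right, and put $d=1$ elsewhere. It suffices to show that $d$ is a simulation.

Let $M=M_1|M_2$ and $N=N_1|N_2$ satisfy $d(M,N)<1$, and let $M\xrightarrow{\alpha}\Delta$. Both $M_i$ are live, and hence so are both $N_i$. By the transition rules, $\Delta$ is a product $\Delta_1|\Delta_2$. Up to exchanging the components, there are three cases.

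1. The label $\alpha$ is $\sigma$ or a reception, and $M_i\xrightarrow{\alpha}\Delta_i$ for both $i$.
2. We have $\alpha=\tau$, $M_1\xrightarrow{\tau}\Delta_1$ and $\Delta_2=\delta_{M_2'}$ with $M_2'\equiv M_2$. This includes broadcasts whose sender has no neighbour outside $M_1$.
3. A node $k$ of $M_1$ broadcasts, with $M_1\xrightarrow{!v\triangleright\nu}\Delta_1$ and $M_2\xrightarrow{k?v}\Delta_2$. The label $\alpha$ is $!v\triangleright(\nu\setminus\mathrm{nds}(M_2))$, or $\tau$ if this set is empty.

Let each $N_i$ answer with $\Theta_i$, and let $\omega_i$ couple $\Delta_i$ and $\Theta_i$ with $\omega_i\cdot\mathbf m\le\mathbf m(M_i,N_i)$. In case 2, $N_2$ answers by staying put.

In case 3, the answer of $N_1$ may use a different sender $k'$. By alignment, $k$ and $k'$ have the same neighbours in $N_2$, namely $\nu\cap\mathrm{nds}(N_2)$. So the derivatives of $N_2$ have the same $k?v$-transitions as $k'?v$-transitions. The synchronised label is again $\alpha$, since $\mathrm{nds}(N_2)=\mathrm{nds}(M_2)$.

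Thus $N$ can run the two answers independently, interleaving their $\tau$-steps and synchronising their visible steps. Any mass that either answer would send to $\bot$ is continued in an arbitrary permitted way. We obtain $\Theta\in W_\alpha(N)$ with
$$\Theta(y_1|y_2)\ge\Theta_1(y_1)\Theta_2(y_2)\qquad\text{for all live }y_1,y_2.$$

The product of $\omega_1$ and $\omega_2$, restricted to live $y_1,y_2$, therefore has marginals at most $\Delta$ and $\Theta$. Extend it to a coupling $\omega$ by pairing the remaining mass arbitrarily. Each omitted term of the product has a factor $1-\mathbf m(x_i,\bot)=0$, so
$$
\omega\cdot(1-d)\ \ge\ \bigl(\omega_1\cdot(1-\mathbf m)\bigr)\bigl(\omega_2\cdot(1-\mathbf m)\bigr)\ \ge\ 1-d(M,N).
$$
Hence $K(d)(\Delta,\Theta)\le d(M,N)<1$. Since $d(x,\bot)=1$ for all $x$, this also gives $\Theta\ne\delta_\bot$. $\square$
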